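\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}

\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}\def\E{\mathbb{E}}
\def\Mc{\mathcal{M}}\def\Sbf{\mathbf{S}}\def\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ri}{ri}\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\cl}{cl}\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\proj}{proj}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
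\newcommand{\step}[1]{\smallskip\noindent\underline{#1}}

\title{Local structure of martingale optimal transport\\ for arbitrary marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De March \cite{DM} proved that the partial gradient of the cost is affine on the conditional supports of an optimal martingale transport, provided the first marginal has a density on each irreducible component. We prove a structure theorem for all marginals in convex order and for sub-differentiable costs which need not be Lipschitz. The affine structure can fail only in directions normal to $C^1$ submanifolds carrying the first marginal, and every such field of directions occurs. In particular, De March's conclusion holds for all costs if and only if the first marginal, conditioned on the components, charges no $C^1$ hypersurface. We extend his converse theorem to submanifolds of any dimension.

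We then study the size of the supports produced by the converse. For costs which are second order complete at infinity, we raise the lower bound on the maximal cardinality from $d+1$ or $d+2$ to an exponential in $d$. The conjectured value $2^d$ is shown to be wrong in every dimension $d\ge56$. We also disprove the conjectured value $2d+1$ for the cost $|x-y|^p$ with $p$ near $2$.

\medskip
\noindent{\bf Key words.} Martingale optimal transport, local structure, singular marginals, real zeros of quadratic systems.
\end{abstract}

\section{Introduction}

Martingale optimal transport originates in the computation of model-free price bounds, see Beiglb\"ock, Henry-Labord\`ere \& Penkner \cite{BHP} and Galichon, Henry-Labord\`ere \& Touzi \cite{GHT}. One maximizes the expectation of a cost $c(X,Y)$ over the one-step martingales with given marginals $\mu$ and $\nu$ on $\R^d$. By Strassen \cite{Strassen}, such martingales exist exactly when the marginals are in convex order.

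This paper is concerned with the law of $Y$ given $X$ under an optimal coupling. In classical quadratic transport this law is a Dirac mass when $\mu$ has a density. McCann \cite{McCann} showed that it is enough for $\mu$ to vanish on sets of codimension one. Gigli \cite{Gigli} found the necessary and sufficient condition, by means of Zaj\'{\i}\v{c}ek's description \cite{Zajicek} of the singular sets of convex functions. For a general $\mu$, the directions in which mass may split were described by Aussedat \cite{Aussedat}.

For martingale transport on the line, the structure results of Beiglb\"ock \& Juillet \cite{BJ} only need $\mu$ to be atomless. In higher dimension, Ghoussoub, Kim \& Lim \cite{GKL} studied the distance cost for absolutely continuous $\mu$. General costs were treated by De March \cite[Theorem 2.2]{DM}: the conditional support at $x$ lies in $\{c_x(x,Y)=A_x(Y)\}$ for some affine map $A_x$. Conversely, every nondegenerate set of this form is a conditional support. The direct statement is obtained from Rademacher's theorem. It therefore requires a locally Lipschitz cost, and a density for the conditional law $\mu_I$ of $\mu$ on each irreducible component $I$.

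We improve on this theorem in two respects. First, we remove both requirements. For arbitrary marginals, the gradient is affine after projection on a field of subspaces which is tangent to $\mu_I$, and every tangent field is realized by a $C^1$ cost. This gives a martingale analogue of Gigli's theorem: no projection is needed, whatever the cost, if and only if the measures $\mu_I$ charge no $C^1$ hypersurface.

Second, we strengthen the converse. We extend it to measures carried by submanifolds, and we estimate the number of graphs that it produces. For costs which are second order complete at infinity, \cite{DM} places the maximal number between $d+1$ ($d+2$ for even $d$) and $2^d$, and conjectures that it is always $2^d$. We prove that it is always exponentially large, but that the conjecture is false.

The paper is organized as follows. Subsection \ref{sub:structure} contains the structure theorem and its proof. Subsection \ref{sub:largest} states the cardinality results, and Subsection \ref{sub:power} deals with powers of the distance. The remaining proofs, including that of the duality result used in Subsection \ref{sub:structure}, are in Section \ref{sec:proofs}.

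\medskip
\noindent{\bf Notation}\quad We write $\Omega:=\R^d\times\R^d$, with coordinates $(X,Y)$, and $m[f]:=\int f\,dm$. The symbols $\interior$, $\ri$, $\cl$, $\conv$, $\aff$ stand for interior, relative interior, closure, convex hull and affine hull, and $\proj_T$ is the orthogonal projection on $T$. Submanifolds are embedded, and may be points or open sets. For a probability $m$ on a Euclidean space we set $C(m):=\ri\conv\supp m$. We use three standard facts. The barycenter of $m$, if it exists, lies in $C(m)$. A linear image of $C(m)$ is the set $C$ of the image measure. Finally, $C(m)\subset\conv B$ whenever $m[B]=1$.

\medskip
\noindent{\bf The martingale optimal transport problem}\quad Let $\mu\preceq\nu$ be probability measures on $\R^d$ with finite first moments, in convex order. We denote by $\Mc(\mu,\nu)$ the set of couplings $\P(dx,dy)=\mu(dx)\P_x(dy)$ of $\mu$ and $\nu$ such that $\P_x$ has barycenter $x$ for $\mu$-a.e.\ $x$. The problem is
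\begin{equation}\label{MOT}
\Sbf_{\mu,\nu}(c):=\sup_{\P\in\Mc(\mu,\nu)}\P[c].
\end{equation}
By De March \& Touzi \cite[Theorem 2.1]{DMT}, there are $\widehat\P\in\Mc(\mu,\nu)$ and a universally measurable partition of $\R^d$ into relatively open convex sets $I(x)\ni x$, the irreducible components, such that
\[
I(X)=C(\widehat\P_X)\quad\text{and}\quad\supp\P_X\subset\cl I(X),\qquad\mu\text{-a.s., for each }\P\in\Mc(\mu,\nu).
\]
Let $V(x):=\aff I(x)-x$ and $\eta:=\mu\circ I^{-1}$. We disintegrate $\mu=\int\mu_I\,\eta(dI)$ and set $\P_I(dx,dy):=\mu_I(dx)\P_x(dy)$.

\section{Main results}

\subsection{The structure theorem}\label{sub:structure}

Let $\partial c(x,y)$ be the set of vectors $\xi\in V(x)$ such that
\[
c(x',y)\ge c(x,y)+\xi\cdot(x'-x)+o(|x'-x|)\quad\text{as }x'\to x\text{ in }I(x).
\]
A \emph{sub-gradient field} is a universally measurable map $\xi:\Omega\to\R^d$ such that $\xi\in\partial c(X,Y)$, $\P$-a.s., for all $\P\in\Mc(\mu,\nu)$.

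\begin{Assumption}\label{ass}
(i) The cost $c:\Omega\to\R$ is universally measurable, and integrable for every $\P\in\Mc(\mu,\nu)$.

\noindent(ii) There exists a sub-gradient field.
\end{Assumption}

If $c$ is differentiable in $x$, then $\proj_{V(X)}c_x$ is a sub-gradient field. A field also exists, by measurable selection, if $c(\cdot,y)$ is continuous and sub-differentiable on $I$ for $y\in\cl I$. Thus Assumption \ref{ass} follows from parts (i) and (ii) of \cite[Assumption 2.1]{DM}. Part (iii) of that assumption, the absolute continuity of $\mu_I$, has no counterpart here.

\begin{Definition}
Let $m$ be a probability on a Euclidean affine space $F$. A field of linear subspaces $x\mapsto T(x)$ is \emph{tangent to $m$} if there are countably many $C^1$ submanifolds of $F$ such that $m$-a.e.\ $x$ belongs to one of them whose tangent space at $x$ is $T(x)$. We call $m$ \emph{regular} if it vanishes on all $C^1$ hypersurfaces of $F$. For $m=\mu_I$ we always take $F=\aff I$.
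\end{Definition}

\begin{Theorem}\label{thm:structure}
{\rm(i)} Let $\mu\preceq\nu$ be arbitrary, and let $c$ satisfy Assumption \ref{ass}. There are a Borel field of subspaces $T(x)\subset V(x)$, tangent to $\mu_I$ for $\eta$-a.e.\ $I$, and affine maps $A_x:\R^d\to T(x)$, such that for every optimal $\P^*$ and every sub-gradient field $\xi$,
\begin{equation}\label{eq:structure}
\proj_{T(X)}\xi(X,Y)=A_X(Y),\qquad\P^*\text{-a.s.}
\end{equation}

\noindent{\rm(ii)} Conversely, let $M$ be a $C^2$ submanifold of $\R^d$ with tangent space $T_0$ at $x_0$, and let $A:\R^d\to T_0$ be affine. Let $S_0\subset\{\proj_{T_0}c_x(x_0,Y)=A(Y)\}$ be compact, with $x_0\in\interior\conv S_0$. Suppose that $c$ is continuous and $c_x$ is $C^1$ near $\{x_0\}\times S_0$, and that $\proj_{T_0}c_{xy}(x_0,y)-\nabla A$ maps onto $T_0$ for all $y\in S_0$.

Then there is a $C^1$ family of diffeomorphisms $\Theta_x$ defined near $S_0$, indexed by a neighborhood $O$ of $x_0$ in $M$, with $\Theta_{x_0}={\rm id}$ and the following property. For every probability $\mu$ on $O$ there is $\nu$ such that \eqref{MOT} has a unique solution $\P^*$, and $\supp\P^*_x=\Theta_x(S_0)$ for $\mu$-a.e.\ $x$.

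\smallskip
\noindent{\rm(iii)} Let $\mu$ have a finite first moment, and let $T$ be any Borel field tangent to $\mu$ in $\R^d$. There are $\nu\succeq\mu$ with $I(X)=\R^d$, a bounded Lipschitz cost $c$ of class $C^1$, and an optimal $\P^*$, such that for $\mu$-a.e.\ $x$,
\[
T(x)=\{u\in\R^d:\ u\cdot c_x(x,\cdot)\text{ is affine on }\supp\P^*_x\}.
\]
\end{Theorem}

\begin{Corollary}\label{cor:iff}
{\rm(i)} Let $\mu\preceq\nu$. The identity \eqref{eq:structure} holds with $T=V$, for every cost satisfying Assumption \ref{ass}, if and only if $\mu_I$ is regular for $\eta$-a.e.\ $I$.

\noindent{\rm(ii)} A probability $\mu$ with finite first moment is regular in $\R^d$ if and only if the following holds. For every $\nu\succeq\mu$ such that $\dim I(X)=d$ a.s., every bounded $C^1$ cost and every optimal $\P^*$, there are affine maps $A_x$ with
\[
\supp\P^*_x\subset\{c_x(x,Y)=A_x(Y)\}\quad\text{for }\mu\text{-a.e. }x.
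\]
\end{Corollary}

\begin{Remark}
On the line, regular means atomless. In $\R^d$, Fubini's theorem shows that any measure dominated by a product of $d$ atomless measures is regular. Hence a regular measure may have Hausdorff dimension zero. The descriptions of the sets $\{c_x(x,Y)=A(Y)\}$ in \cite{DM} now apply to such marginals. On the other hand, Theorem \ref{thm:structure} (ii) shows that a measure on a $k$-dimensional manifold may have conditional supports of dimension $d-k$. We do not discuss how the regularity of $\mu_I$ may be deduced from properties of $\mu$ when $\dim I<d$.
\end{Remark}

\begin{Remark}
Here, as in the proof given in \cite{DM}, the cost is differentiated along the component. This cannot be avoided. Let $X$ be uniform on $[0,1]^2$ and $Y=X+(Z,0)$, with $Z$ an independent standard Gaussian variable. All martingale couplings of these marginals satisfy $Y_2=X_2$. So this one is optimal for $c=(x_2-y_2)y_1^2$, although $c_{x_2}=y_1^2$ is not affine on its conditional supports.
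\end{Remark}

The proof uses the following almost sure form of duality. Dual optimizers on components were constructed in \cite{BJ,BNT,GKL,DMq}. The version below has a short direct proof, given in Subsection \ref{sub:duality}.

\begin{Proposition}\label{prop:dual}
Let $c$ satisfy Assumption \ref{ass} {\rm(i)} and let $\P$ be optimal. For $\eta$-a.e.\ $I$, with direction $V$, there are Borel maps $\varphi:I\to\R$, $h:I\to V$ and a Borel set $\Gamma$ with $\P_I[\Gamma]=1$, such that every $(x,y)\in\Gamma$ satisfies
\begin{equation}\label{eq:dual}
c(x',y)-c(x,y)\le\ell(x',y)-\ell(x,y)\quad\text{for }\mu_I\text{-a.e. }x',
\end{equation}
where $\ell(x,y):=\varphi(x)+h(x)\cdot(y-x)$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
\underline{(i)} We may assume that an optimal coupling exists. Measurable maps are replaced by Borel versions when needed.

\step{Step 1: definition of $T$ and $A$.} Given optimal couplings $\P^n$ and sub-gradient fields $\xi^n$, $n\ge1$, set
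\[
R_x:=\sum_{n\ge1}2^{-n}\,\P^n_x\circ\big(Y,\xi^n(x,Y)\big)^{-1},\qquad H(x):=\aff\supp R_x\subset\R^d\times\R^d.
\]
Countably many such families can be merged into one. We may therefore choose a family which maximizes $\mu[\dim H]$. Adding a further pair $(\P^*,\xi)$ then changes $H$ only on a null set, so that
\begin{equation}\label{eq:H}
(Y,\xi(X,Y))\in H(X),\qquad\P^*\text{-a.s.}
\end{equation}
Define
\[
W(x):=\{w:(0,w)\in H(x)-H(x)\}\subset V(x),\qquad T(x):=V(x)\cap W(x)^\perp.
\]
The affine space $\{(y,\proj_{T(x)}\xi):(y,\xi)\in H(x)\}$ has at most one point above each $y$. It is thus contained in the graph of an affine map $A_x$, and \eqref{eq:H} gives \eqref{eq:structure}. It remains to prove that $T$ is tangent to $\mu_I$.

\step{Step 2: sub-gradients of the dual function.} The coupling $\P:=\sum2^{-n}\P^n$ is optimal. The first projection of $C(R_x)$ is $C(\P_x)$, which contains $x$. Hence
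\[
U(x):=\{a:(x,a)\in C(R_x)\}
\]
is a nonempty relatively open subset of a translate of $W(x)$. Its graph is Borel. Indeed, if $(z_n(x))_n$ is a Borel dense sequence in $\supp R_x$, then $z\in C(R_x)$ if and only if $z\in\ri\conv(z_1(x),\dots,z_n(x))$ for all large $n$. Fix $r\ge0$. On $\{\dim W=r\}$ we may select measurably $a_0(x),\dots,a_r(x)\in U(x)$ such that the vectors $a_i(x)-a_0(x)$, $1\le i\le r$, form a basis of $W(x)$.

Fix $I$ outside an $\eta$-null set, and apply Proposition \ref{prop:dual} to $\P$. For $\mu_I$-a.e.\ $x$, the measure $R_x$ is concentrated on pairs $(y,\xi)$ with $(x,y)\in\Gamma$ and $\xi\in\partial c(x,y)$. So $(x,a_i(x))$ is a finite convex combination of such pairs. We average \eqref{eq:dual} with the same weights. Since $\ell$ is affine in $y$, we obtain
\begin{equation}\label{eq:sub}
\varphi(x')-\varphi(x)\ge\big(a_i(x)+h(x')\big)\cdot(x'-x)+o(|x'-x|)
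\end{equation}
as $x'\to x$ outside a $\mu_I$-null set, which may depend on $x$.

\step{Step 3: construction of the submanifolds.} By Lusin's theorem there is a compact $K\subset I\cap\{\dim W=r\}$, missing an arbitrarily small part of the $\mu_I$-measure of this set, such that $\varphi,h,a_0,\dots,a_r$ are continuous on $K$ and \eqref{eq:sub} holds for each $x\in K$. We may assume that $K$ is the support of $\mu_I|_K$. Given $x\in K$ and $\delta>0$, there is $\rho>0$ such that, for all $i$,
\begin{equation}\label{eq:subK}
\varphi(x')-\varphi(x)\ge\big(a_i(x)+h(x)\big)\cdot(x'-x)-\delta|x'-x|
\end{equation}
for a.e.\ $x'\in K$ with $|x'-x|<\rho$. By continuity this holds for all such $x'$. By Egorov's theorem we may shrink $K$, losing arbitrarily little measure, so that $\rho$ depends only on $\delta$.

Add \eqref{eq:subK} for $(i,x,x')$ and for $(j,x',x)$. This gives
\[
\big(a_i(x)-a_j(x')+h(x)-h(x')\big)\cdot(x'-x)\le2\delta|x'-x|.
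\]
The maps $a_j$ and $h$ are uniformly continuous on $K$, and $i,j$ may be exchanged. Therefore
\[
\big(a_i(x)-a_0(x)\big)\cdot(x'-x)=o(|x'-x|),\quad\text{uniformly in }x,x'\in K.
\]
This is the hypothesis of Whitney's extension theorem \cite{Whitney} for the function $0$ with prescribed gradient $a_i-a_0$. We obtain $g_1,\dots,g_r\in C^1(\aff I)$ with $g_i=0$ and $\nabla g_i=a_i-a_0$ on $K$. The common zeros of the $g_i$ at which their gradients are independent form a $C^1$ submanifold. It contains $K$, and its tangent space at $x\in K$ is $T(x)$. Countably many such sets $K$, for $0\le r\le\dim I$, carry $\mu_I$. This proves (i).

\step{(ii)} Parametrize $M$ near $x_0$ by a $C^2$ map $\chi$, defined on a small closed ball $B$ of $T_0$ centered at $0$, such that $\chi(0)=x_0$ and $\nabla\chi(0)$ is the inclusion. For $u\in B$ and $y$ in a compact neighborhood of $S_0$, let
\[
F(u,y):=\tfrac\lambda2|u|^2+u\cdot A(y)-c(\chi(u),y).
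\]
We choose $\lambda$ so large that $F_{uu}$ is positive definite. Then $F(\cdot,y)$ has a unique minimizer $u^*(y)$ in $B$. For $y\in S_0$, we have $F_u(0,y)=0$, and $F_{uy}(0,y)$ is onto.

Approximate the transpose of $F_{uy}(0,y)$ by a smooth field of linear maps $J(y):T_0\to\R^d$, so that $F_{uy}(0,y)J(y)$ is invertible near $S_0$. By the implicit function theorem and compactness, the equation
\[
F_u\big(u,y+J(y)w\big)=F_u(0,y)
\]
has a $C^1$ solution $w(u,y)$, with $w(0,y)=0$, for $u$ small and $y$ near $S_0$. Put $\Theta_{\chi(u)}(y):=y+J(y)w(u,y)$. These maps converge to the identity in $C^1$ as $u\to0$. Hence, for $x$ in a neighborhood $O$ of $x_0$, the map $\Theta_x$ is a diffeomorphism near $S_0$ and $x\in\interior\conv\Theta_x(S_0)$. Moreover $\chi(u^*(y))=x$ for $y\in\Theta_x(S_0)$, by convexity of $F$.

Fix a probability $\sigma$ with support $S_0$. Lemma \ref{lem:tilt} below yields a kernel $\P^*_x$, equivalent to $\sigma\circ\Theta_x^{-1}$, with barycenter $x$. Given $\mu$ on $O$, let $\nu$ be the second marginal of $\P^*:=\mu(dx)\P^*_x(dy)$. For $\P\in\Mc(\mu,\nu)$, the martingale property shows that $\P[c]+\P[F(\chi^{-1}(X),Y)]$ does not depend on $\P$. The second term is at least $\nu[F(u^*(\cdot),\cdot)]$, with equality if and only if $X=\chi(u^*(Y))$, $\P$-a.s. The only coupling with this property is $\P^*$, which is therefore the unique solution.

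\step{(iii)} Take local equations for the submanifolds in the definition of a tangent field, and multiply them by cut-off functions. We obtain compactly supported $g_k\in C^1(\R^d)$ and Borel sets $B_k\subset\{g_k=0\}$, $k\ge0$, such that
\[
T(x)^\perp={\rm span}\{\nabla g_k(x):x\in B_k\}\quad\text{for }\mu\text{-a.e. }x.
\]
As in Schoenberg's space-filling curve \cite{Schoenberg}, let $\kappa:\R\to[-1,1]$ be smooth and $2$-periodic, equal to $-1$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$. For $\omega\in\{0,1\}^{\mathbb N}$ put $t(\omega):=\sum_{k\ge0}2\omega_k3^{-k-1}$. Then $\kappa(3^kt)=2\omega_k-1$ for all $t\in t(\omega)+2\Z$. Define
\[
c(x,y):=\sum_{k\ge0}\eps_k\,g_k(x)\,\kappa(3^ky_1),\qquad\text{where }\eps_k>0\text{ and }\sum_k3^k\eps_k\|g_k\|_{C^1}<\infty.
\]
Given $X=x$, let the $\omega_k$ with $x\in B_k$ be independent fair coins, and let $\omega_k:=\mathbf 1_{\{g_k(x)>0\}}$ for the other $k$. Take a standard Gaussian vector $Z$ and a uniform variable $\zeta$ on $[0,1)^d$, independent of each other and of $(X,\omega)$. With integer parts taken coordinatewise, set
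\[
Y:=t(\omega)e_1+2\big\lfloor\tfrac12\big(X+Z-t(\omega)e_1\big)+\zeta\big\rfloor,\qquad e_1:=(1,0,\dots,0).
\]
Then $\E[Y|X]=X$ and $|Y-X-Z|\le2\sqrt d$. Let $\P^*$ be the law of $(X,Y)$ and $\nu$ that of $Y$. We have $C(\P^*_x)=\R^d$, so $I(X)=\R^d$. The inequality $c\le\sum\eps_k|g_k(X)|$ holds everywhere, with equality $\P^*$-a.s. Hence $\P^*$ is optimal.

The function $u\cdot c_x(x,\cdot)$ is bounded and $C(\P_x^*)=\R^d$. So it is affine on $\supp\P^*_x$ if and only if it is constant there. Its variance under $\P^*_x$ equals $\sum_{k:\,x\in B_k}\eps_k^2(u\cdot\nabla g_k(x))^2$, which vanishes exactly for $u\in T(x)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
\underline{(i)} A submanifold of positive codimension is covered by countably many hypersurfaces. So if $\mu_I$ is regular, any field tangent to it equals $V$ a.e.

Conversely, suppose that regularity does not hold $\eta$-a.s. The measure $\mu_I$ fails to be regular exactly when $\mu_I[g=0,\ \proj_V\nabla g\ne0]>0$ for some $g$ in the unit ball of the separable Banach space $C^1_0(\R^d)$. This condition is Borel in $(I,g)$. By measurable selection, it is satisfied on a set of positive $\eta$-measure by a Borel map $I\mapsto g_I$. Every coupling is optimal for $c(x,y):=|g_{I(x)}(x)|$. This cost has two sub-gradient fields which equal $\pm\proj_V\nabla g_I$ on $I\cap\{g_I=0\}$, and they cannot both equal $A_X(Y)$.

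\underline{(ii)} There are only countably many open components, so $\mu_I\ll\mu$. If $\mu$ is regular, the inclusion follows from (i) and the continuity of $c_x$. If $\mu$ charges a hypersurface, apply Theorem \ref{thm:structure} (iii), with $T$ equal to the tangent space on the hypersurface and to $\R^d$ elsewhere.
\end{proof}

\begin{Remark}
In the setting of \cite{DM}, where $c(\cdot,y)$ is locally Lipschitz and $\mu_I$ has a density, the proof also recovers the differentiability of $c(\cdot,Y)$ at $X$. Include the given $\P^*$ among the $\P^n$. Here $r=0$, and \eqref{eq:subK}, used in both directions, shows that $\varphi|_K$ has gradient $a_0+h$. Any of the pairs $(y,\xi)$ of Step 2 can be given positive weight in a convex combination $(x,a_0(x))=\sum\lambda_j(y_j,\xi_j)$. By \eqref{eq:dual},
\[
\sum_j\lambda_j\big(c(x',y_j)-c(x,y_j)-\xi_j\cdot(x'-x)\big)\le o(|x'-x|)\quad\text{for a.e. }x'\in K.
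\]
Each term is at least $o(|x'-x|)$, so each is $o(|x'-x|)$. At a density point $x$ of $K$, the Lipschitz property extends this to all $x'\in I$.
\end{Remark}

\subsection{Maximal cardinality of the conditional support}\label{sub:largest}

Let $Q:\R^d\to\R^d$ be a homogeneous quadratic map. It is \emph{complete at infinity} if $0$ is its only zero in $\C^d$, see \cite[Proposition 3.3]{DM}. Define
\[
N(Q):=\sup_{A\text{ affine}}\#\big\{y\in\R^d:\ Q(y)=A(y),\ \det(\nabla Q(y)-\nabla A)\ne0\big\}.
\]
A cost $c$, smooth near $(x_0,x_0)$, is \emph{second order complete at infinity} at $x_0$ if $Q:=c_{xyy}(x_0,x_0)[Y^2]$ is complete at infinity. One then sets $N_c(x_0):=N(Q)$. This is the number of graphs that the converse theorem yields near the diagonal. Precisely, by \cite[Theorem 2.18]{DM} there are absolutely continuous marginals for which \eqref{MOT} has a unique solution, and almost all its conditional supports have $N_c(x_0)$ points. By \cite[Theorem 2.19]{DM},
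\[
d+1+\mathbf 1_{\{d\text{ even}\}}\le N_c(x_0)\le2^d,
\]
and it is conjectured in \cite[Subsection 2.3]{DM} that the upper bound is always attained.

\begin{Theorem}\label{thm:lower}
If $c$ is second order complete at infinity at $x_0$, then
\[
N_c(x_0)\ge\frac1{2\sqrt d}\Big(\frac{32}{25}\Big)^{d/6}.
\]
\end{Theorem}

This improves on the linear bound for large $d$, and shows that $\log N_c(x_0)$ is of order $d$, uniformly in the cost. The proof is in Subsection \ref{sub:lower}.

\begin{Theorem}\label{thm:counter}
For every $d\ge56$ there is a quadratic map $Q$, complete at infinity, such that $Q(y)=A(y)$ has at most $2^d-2$ real solutions for every affine $A$. Hence $c(x,y):=x\cdot Q(y)$ is second order complete at infinity at every $x_0$, and $N_c(x_0)<2^d$.
\end{Theorem}

The proof is in Subsection \ref{sub:counter}. We do not decide the conjecture for $3\le d\le55$, and we do not determine the best base of the exponential in Theorem \ref{thm:lower}.

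\subsection{Powers of the Euclidean distance}\label{sub:power}

For $c=|X-Y|^p$ with $1<p<\frac85$ or $p>\frac83$, the sets $\{c_x(x_0,Y)=A(Y)\}$ which surround $x_0$ have $2d+1$ points, counted with multiplicity and degeneracy \cite[Theorem 2.22]{DM}. The same count is conjectured in \cite[Remark 2.24]{DM} for the remaining exponents $p\ne2$. It fails near $2$.

\begin{Proposition}\label{prop:power}
Let $d\ge2$ and $c=|X-Y|^p$, with $p\ne2$ close enough to $2$. For every $\mu$ on a small enough ball there is $\nu$ such that \eqref{MOT} has a unique solution, and almost all its conditional supports have $4d-1$ points.
\end{Proposition}

The proof is in Subsection \ref{sub:powerproof}.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Duality on the components}\label{sub:duality}

\begin{Lemma}\label{lem:tilt}
Let $m$ be a probability on $\R^d$ with finite first moment, and let $z\in C(m)$. There is $f_{m,z}:\R^d\to(0,1)$, Borel in $(m,z,y)$, such that $\int f_{m,z}(y)(y-z)\,m(dy)=0$.
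\end{Lemma}

\begin{proof}
On the vector space $\aff\supp m-z$, consider $\theta\mapsto\int\log(1+e^{\theta\cdot(y-z)})\,m(dy)$. This function is finite and strictly convex. It dominates $\int(\theta\cdot(y-z))^+m(dy)$, so it is coercive because $z\in C(m)$. Its minimizer $\theta$ is unique, and hence Borel in $(m,z)$. The first order condition gives the result with $f_{m,z}(y):=(1+e^{-\theta\cdot(y-z)})^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dual}]
We first build a coupling which spreads every point over its whole component. For marginals with second moments, stretched Brownian motion has such a property \cite{BBST,ST}. We then use Koml\'os' theorem, as is customary for dual attainment, see \cite{BNT}.

\step{Step 1.} Let $\P':=\frac12(\P+\widehat\P)$, so that $C(\P'_x)=I(x)$ a.e., and let $\nu_I:=\int\P'_x\,\mu_I(dx)$. For $x,x'$ in the same component put $f:=f_{\P'_x,x'}$, and
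\[
w(x,x'):=\P'_x[f]\in(0,1),\qquad\Delta_{x,x'}:=w(x,x')\,\P'_{x'}-f\,\P'_x.
\]
The signed measure $\Delta_{x,x'}$ annihilates affine functions. Define
\[
\overline\P_x:=\P'_x+\frac14\int(\Delta_{x,x'}-\Delta_{x',x})\,\mu_{I(x)}(dx')\ \ge\ \frac12\P'_x+\frac14\int w(x,x')\,\P'_{x'}\,\mu_{I(x)}(dx').
\]
This is a probability with barycenter $x$. By antisymmetry, $\int\overline\P_x\,\mu(dx)=\nu$. Thus $\overline\P\in\Mc(\mu,\nu)$, $\P\le4\overline\P$, and $\nu_{I(x)}\ll\overline\P_x$ for $\mu$-a.e.\ $x$.

\step{Step 2.} Write $S:=\Sbf_{\mu,\nu}(c)$. Let $\mathcal H$ be the space of functions $\alpha(X)+\beta(Y)+\gamma(X)\cdot(Y-X)$, with $\alpha,\beta,\gamma$ bounded Borel and $\mu[\alpha]=\nu[\beta]=0$. We claim that $c-S$ is in the closure of the cone $\mathcal H-L^1_+(\overline\P)$ in $L^1(\overline\P)$. Otherwise the Hahn--Banach theorem gives a bounded $\rho\ge0$ with $\overline\P[\rho u]=0$ for $u\in\mathcal H$ and $\overline\P[\rho(c-S)]>0$. After normalization, $\rho\overline\P$ is an element of $\Mc(\mu,\nu)$ with value larger than $S$, which is impossible.

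We may thus choose $u_n\in S+\mathcal H$ such that $D_n:=u_n-c$ satisfies $\overline\P[D_n^-]\le2^{-n}$. In particular $D_n^-\to0$, $\overline\P$-a.s. Since $\P[D_n]=0$, we have $\P[|D_n|]\le8\cdot2^{-n}$, so $D_n\to0$, $\P$-a.s. Since $\overline\P[D_n]=S-\overline\P[c]$, the sequence $(D_n)$ is bounded in $L^1(\overline\P)$. By Koml\'os' theorem \cite{Komlos}, the Ces\`aro means of a subsequence converge $\overline\P$-a.s.\ to a finite limit.

Replace $u_n$ by these means. There is then a Borel set $\Omega_0$, with $\overline\P[\Omega_0]=1$, on which $u_n$ converges to a finite limit $u\ge c$. There is also a Borel set $\Omega_1\subset\Omega_0$, with $\P[\Omega_1]=1$, on which $u=c$.

\step{Step 3.} By Step 1, for $\eta$-a.e.\ $I$ we have $(\mu_I\otimes\nu_I)[\Omega_0]=1$ and $\P_I[\Omega_1]=1$. Let $G$ be the set of $x\in I$ such that $(x,y)\in\Omega_0$ for $\nu_I$-a.e.\ $y$, and fix $x_*\in G$. For $x\in G$, the functions $u_n(x,\cdot)-u_n(x_*,\cdot)$ are affine and converge $\nu_I$-a.e. Since $\aff\supp\nu_I=\aff I$, they converge on $\aff I$ to an affine function $\ell(x,\cdot)$. This defines $\varphi$ and $h$ on $G$, and we extend them by $0$.

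Let $\Gamma$ be the set of $(x,y)\in\Omega_1\cap(G\times\aff I)$ such that $(x',y)\in\Omega_0$ for $\mu_I$-a.e.\ $x'$. The second marginal of $\P_I$ is at most $2\nu_I$, so $\P_I[\Gamma]=1$ by Fubini's theorem. For $(x,y)\in\Gamma$ and a.e.\ $x'$,
\[
\ell(x',y)-\ell(x,y)=u(x',y)-u(x,y)\ge c(x',y)-c(x,y).\qedhere
\]
\end{proof}

\subsection{The exponential lower bound}\label{sub:lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We normalize $Q$ by minimizing its norm along an orbit, following Kempf \& Ness \cite{KN}. We then count the solutions for a random $A$ by integral geometry, in the manner of Edelman \& Kostlan \cite{EK}. Write $Q(y)=(y\cdot Q_iy)_{1\le i\le d}$, with symmetric matrices $Q_i$.

\step{Step 1: normalization.} The group $SL_d(\R)\times SL_d(\R)$ acts by $Q\mapsto k\circ Q\circ g$, and this action preserves $N$. It also preserves the resultant, a polynomial in $Q$ which vanishes exactly when $Q$ has a nonzero complex zero \cite[Chapter 13]{GKZ}. So the closure of the orbit of $Q$ does not contain $0$. Let $Q^*$ minimize $\sum_i\tr Q_i^2$ on this closure. Simple solutions persist under perturbation, hence $N(Q)\ge N(Q^*)$, and we may assume that $Q=Q^*$.

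The first order conditions in $g$ and $k$ say that the symmetric matrices $\sum_iQ_i^2$ and $(\tr Q_iQ_j)_{i,j}$ are orthogonal to all traceless matrices. Both have the same positive trace. After multiplying $Q$ by a constant,
\begin{equation}\label{eq:balanced}
\sum_iQ_i^2=I_d,\qquad\tr(Q_iQ_j)=\delta_{ij}.
\end{equation}

\step{Step 2: Gaussian estimates.} Let $Z$ be a standard Gaussian vector and $m:=\E[Q(Z)]$. Let $J(y):=\frac12\nabla Q(y)$, so that $JJ^t=(y\cdot Q_iQ_jy)_{i,j}$. For any matrix $B$, the variable $Z\cdot BZ$ has mean $\tr B$ and variance at most $2\tr(BB^t)$. Denote by $\lambda_1,\dots,\lambda_d\ge0$ the eigenvalues of $J(Z)J(Z)^t$. By \eqref{eq:balanced},
\[
\E|Q(Z)-m|^2\le2d,\qquad\E\sum_k\lambda_k=d,\qquad\E\sum_k\lambda_k^2\le d+2\sum_{i,j}\tr(Q_i^2Q_j^2)=3d.
\]
The function $\lambda^{-1}\log(1+\lambda/2)=\int_0^{1/2}(1+s\lambda)^{-1}ds$ is convex and decreasing. Apply Jensen's inequality to it, for the probability $d^{-1}\E\sum_k\lambda_k\delta_{\lambda_k}$, whose mean is at most $3$. We get
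\begin{equation}\label{eq:logdet}
\E\log\det\big(I_d+\tfrac12J(Z)^tJ(Z)\big)\ge\frac d3\log\frac52.
\end{equation}

\step{Step 3: counting.} Let $\Phi(y):=\big(1,y,(Q(y)-m)/\sqrt8\big)\in\R^{2d+1}$. The image $\Sigma$ of $\Phi/|\Phi|$ is a $d$-dimensional submanifold of the unit sphere. Let $\Lambda$ be a uniformly distributed linear subspace of dimension $d+1$. Almost surely $\Lambda$ is transversal to $\Sigma$, and the spherical Crofton formula \cite{Howard} states that
\[
\E\,\#(\Sigma\cap\Lambda)=\frac{\vol(\Sigma)}{v_d},\qquad v_d:=\tfrac12\vol(\mathbb S^d)=\frac{\pi^{(d+1)/2}}{\Gamma(\frac{d+1}2)}.
\]
Almost surely $\Lambda$ is also a graph over the first $d+1$ coordinates. The points of $\Sigma\cap\Lambda$ then correspond to the solutions of an equation $Q=A$ with $A$ affine, and transversality means that they are simple. Hence $N(Q)\ge\vol(\Sigma)/v_d$.

The first coordinate of $\Phi$ is $1$, and that of its derivatives is $0$. Therefore
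\[
\vol(\Sigma)=\int\frac{|\Phi\wedge\partial_1\Phi\wedge\dots\wedge\partial_d\Phi|}{|\Phi|^{d+1}}\,dy\ge\int\frac{\det(I_d+\frac12J^tJ)^{1/2}}{|\Phi|^{d+1}}\,dy.
\]
For $f>0$, Jensen's inequality gives $\int f\,dy\ge(2\pi e)^{d/2}\exp\E\log f(Z)$. Using \eqref{eq:logdet} and $\E|\Phi(Z)|^2\le\frac54(d+1)$, we obtain
\[
\vol(\Sigma)\ge(2\pi e)^{d/2}\,(5/2)^{d/6}\,\big(\tfrac54(d+1)\big)^{-(d+1)/2}.
\]
Stirling's bound $\Gamma(s)\ge\sqrt{2\pi}\,s^{s-1/2}e^{-s}$ gives $v_d\le\sqrt{e/2}\,\big(2\pi e/(d+1)\big)^{d/2}$. Since $\frac52(\frac45)^3=\frac{32}{25}$, we conclude that
\[
N(Q)\ge\sqrt{\frac8{5e(d+1)}}\,\Big(\frac{32}{25}\Big)^{d/6}\ge\frac1{2\sqrt d}\Big(\frac{32}{25}\Big)^{d/6}.\qedhere
\]
\end{proof}

\subsection{The counterexample}\label{sub:counter}

We perturb a map $Q^0$ which vanishes on many non-real lines. If the perturbed systems had only real solutions, each of these lines would persist as a curve of solutions of a limiting system $Q^0=A$. We show that this forces $A$ to be trivial. The idea that a union of many lines through the origin admits few deformations goes back to Pinkham \cite{Pinkham}.

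Let $d\ge56$, and index coordinates by $\Z_d:=\Z/d\Z$. Put
\[
q(x):=\sum_{j\in\Z_d}(x_jx_{j+1}-x_jx_{j+4})=\tfrac12\,x\cdot Gx,
\]
where the dot is bilinear, $G_{j,j\pm1}=1$, $G_{j,j\pm4}=-1$, and the other entries of $G$ vanish. We view $G$ as a signed graph, and write $G_e$ for the sign of an edge $e$. The graph has no triangles, and each vertex lies on two edges of each sign. Let
\[
\mathcal Z:=\big\{v\in\{-1,1\}^{\Z_d}:\ q(v)=0,\text{ and }v_j\ne v_{-j}\text{ for some }j\big\}.
\]

\begin{Lemma}\label{lem:cubic}
If a complex polynomial $f$ of degree at most $3$ vanishes on $\mathcal Z$, then $f=q\,l$ on $\{-1,1\}^{\Z_d}$ for some affine function $l$.
\end{Lemma}

\begin{proof}
Identify a sign vector with the set $S$ of its negative coordinates. The rows of $G$ sum to zero, so $q(S)=4\,\sigma(S)$, where $\sigma(S):=\sum_{e\subset S}G_e$. We may write $f(S)=\sum_{U\subset S,\,|U|\le3}f_U$. Call two sets of vertices \emph{separated} if they are disjoint and no edge joins them.

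\step{Step 1.} We claim that $f(S)=0$ whenever $|S|\le7$ and $\sigma(S)=0$. Only the case $S=-S$ needs a proof. Choose vertices $r_1,\dots,r_4$ successively, such that $r_i$ is separated from $S\cup\{r_1,\dots,r_{i-1}\}$ and $-r_i\notin\{r_1,\dots,r_i\}$. At most $50+3+2<d$ vertices are excluded at each stage. For every nonempty $U\subset\{r_1,\dots,r_4\}$ we have $S\cup U\in\mathcal Z$. As $\deg f\le3$, the sum of $(-1)^{|U|}f(S\cup U)$ over all $U\subset\{r_1,\dots,r_4\}$ vanishes. The claim follows.

\step{Step 2.} A set of at most five vertices, together with its neighbors, meets at most $50<d$ edges of each sign. It is therefore separated from some edge of each sign. This has the following consequence. Let $B$ be empty or a single vertex, and consider a function on the edges separated from $B$. If it takes equal values on any two separated edges of opposite signs, then it is constant. Indeed such pairs exist, and two edges of the same sign can be compared through a third edge of the other sign.

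\step{Step 3.} By Step 1 and induction on $|U|$, we have $f_U=0$ if $U$ contains no edge. Let $e,e'$ be edges of opposite signs and $k$ a vertex, all three pairwise separated. Then
\[
0=f(e\cup e'\cup\{k\})-f(e\cup e')=f_{e\cup\{k\}}+f_{e'\cup\{k\}}.
\]
By Step 2 there are numbers $l_k$ with $f_{e\cup\{k\}}=G_el_k$ for all $e$ separated from $k$. Subtracting $\sigma(S)\sum_{k\in S}l_k$ from $f$, we may assume that these coefficients vanish. Now $0=f(e\cup e')=f_e+f_{e'}$ for separated edges of opposite signs. By Step 2 again, after subtracting a multiple of $\sigma$, we may assume that all $f_e$ vanish.

The only remaining sets $U$ are paths with two edges. If $\sigma(U)=0$, let $S:=U$. Otherwise let $S$ be the union of $U$ and two edges of the opposite sign, separated from $U$ and from each other. In both cases Step 1 gives $0=f(S)=f_U$. So $f=0$ after the subtractions, which proves the lemma.
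\end{proof}

\begin{Lemma}\label{lem:diag}
Let $M$ be a complex matrix such that $\sum_jv_j(Gv)_j(Mv)_j$ agrees with a linear function on $\{-1,1\}^{\Z_d}$. Then $M$ is diagonal.
\end{Lemma}

\begin{proof}
For distinct $i,j,k$, the coefficient of $v_iv_jv_k$ must vanish:
\begin{equation}\label{eq:triple}
G_{ij}(M_{ik}+M_{jk})+G_{ik}(M_{ij}+M_{kj})+G_{jk}(M_{ji}+M_{ki})=0.
\end{equation}
Fix $k$. If the edge $\{i,j\}$ is separated from $k$, this reads $M_{ik}=-M_{jk}$. The vertices separated from $k$ span a connected graph: it contains the path $k+5,k+6,\dots,k-5$, to which $k\pm2$ and $k\pm3$ are attached. This graph contains the odd cycle $k+5,\dots,k+9$. Hence $M_{ik}=0$ whenever $i$ and $k$ are separated.

Two distinct neighbors $j,k$ of a vertex $i$ are separated, so \eqref{eq:triple} now gives $G_{ij}M_{ij}=-G_{ik}M_{ik}$. Since $i$ has more than two neighbors, these numbers all vanish.
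\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
We identify $\R^d$ with the real vector space $E:=\{x\in\C^{\Z_d}:x_{-j}=\overline{x_j}\}$, whose complexification is $\C^{\Z_d}$. Define
\[
Q^\eps_0(x):=q(x)+\eps x_0^2,\qquad Q^\eps_j(x):=x_j^2-x_0^2\quad(j\ne0).
\]
The form $q$ is invariant under $j\mapsto-j$, so $Q^\eps$ maps $E$ to $E$. A complex zero of $Q^\eps$ has the form $x_0v$, with $v$ a sign vector and $x_0^2(q(v)+\eps)=0$. As $q(v)$ is an integer, $Q^\eps$ is complete at infinity for $0<\eps<1$.

By Bezout's theorem, each equation $Q^\eps=A$ then has at most $2^d$ complex solutions. The non-real ones, that is those outside $E$, come in conjugate pairs. Suppose that the theorem fails for every $Q^\eps$. Then there are $\eps_n\downarrow0$ and real affine maps $A_n(x)=L_nx+b_n$ such that $Q^{\eps_n}=A_n$ has several solutions, all of them in $E$.

\step{Step 1: a limiting system.} Translating $x$ by $p\in E$ replaces $L_n$ by $L_n-\nabla Q^{\eps_n}(p)$. So, for a fixed inner product on the endomorphisms of $E$, we may assume that $L_n$ is orthogonal to $\nabla Q^{\eps_n}(p)$ for all $p\in E$. We have $A_n\ne0$, since there are several solutions. After a dilation of $x$, we may assume that $|L_n|^2+|b_n|=1$. Along a subsequence, $(L_n,b_n)\to(L,b)$, with
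\begin{equation}\label{eq:normal}
(L,b)\ne0,\qquad L\perp\nabla Q^0(p)\quad\text{for all }p\in E.
\end{equation}

\step{Step 2: solutions near infinity.} Fix $v\in\mathcal Z$. By the implicit function theorem, the equations
\[
z_0=v_0,\qquad z_j^2-1=s(Lz)_j+s^2b_j\quad(j\ne0)
\]
have a holomorphic solution $z(s)$ on a disc around $0\in\C$, with $z(0)=v$. For large $n$, the same equations with $(L_n,b_n)$ have a solution $z^n(s)$ on a common disc, and $z^n\to z$ uniformly there. Put
\[
F_n(s):=q(z^n(s))+\eps_n-s(L_nz^n(s))_0-s^2(b_n)_0.
\]
A zero $s\ne0$ of $F_n$ gives the solution $z^n(s)/s$ of $Q^{\eps_n}=A_n$, which must lie in $E$. Its coordinate of index $0$ shows that $s$ is real, so $z^n(s)\in E$. This is impossible if the disc is small and $n$ is large, because $v\notin E$. Moreover $F_n(0)=\eps_n\ne0$. Thus $F_n$ has no zero in the disc. The limit of the $F_n$ vanishes at $0$, so by Hurwitz's theorem it vanishes identically:
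\begin{equation}\label{eq:curve}
q(z(s))=s(Lz(s))_0+s^2b_0.
\end{equation}

\step{Step 3: the first order term.} Let $L'$ be the matrix $L$ with its row of index $0$ replaced by zero. Then $z_j'(0)=\frac12v_j(L'v)_j$ for all $j$. Differentiating \eqref{eq:curve} at $0$, we find that
\[
f(v):=\sum_jv_j(Gv)_j(L'v)_j-2(Lv)_0
\]
vanishes on $\mathcal Z$. By Lemma \ref{lem:cubic}, $f=q\,l$ on sign vectors. Since $f$ is odd and $q$ is even, we may take $l$ linear. Define $M$ by $(Mx)_j:=(L'x)_j-\frac12l(x)$. As $\sum_jv_j(Gv)_j=2q(v)$, we have
\begin{equation}\label{eq:M}
\sum_jv_j(Gv)_j(Mv)_j=2(Lv)_0\quad\text{for all sign vectors }v.
\end{equation}
By Lemma \ref{lem:diag}, $(Mx)_j=2p_jx_j$ for some $p\in\C^{\Z_d}$. The row of index $0$ gives $\frac12l(x)=-2p_0x_0$. Hence $(Lx)_j=2p_jx_j-2p_0x_0$ for $j\ne0$, while \eqref{eq:M} gives $(Lx)_0=p\cdot Gx$. In other words, $L=\nabla Q^0(p)$. Write $p=p'+ip''$ with $p',p''\in E$. Since $L$ preserves $E$, we have $L=\nabla Q^0(p')$, and \eqref{eq:normal} yields $L=0$.

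\step{Step 4: the second order term.} Put $\beta_0:=0$ and $\beta_j:=b_j$ for $j\ne0$. Now $z_j(s)=v_j\sqrt{1+s^2\beta_j}$. The coefficient of $s^2$ in \eqref{eq:curve} shows that
\[
\sum_{e=\{i,j\}}G_e(\beta_i+\beta_j)v_iv_j-2b_0
\]
vanishes on $\mathcal Z$. This polynomial is even, so by Lemma \ref{lem:cubic} it is a constant multiple of $q$ on sign vectors. Hence $b_0=0$, and $\beta_i+\beta_j$ takes the same value on all edges. The graph is connected and has an odd cycle, so $\beta$ is constant, equal to $\beta_0=0$. Thus $(L,b)=0$, which contradicts \eqref{eq:normal}.
\end{proof}

\subsection{Exponents close to two}\label{sub:powerproof}

\begin{proof}[Proof of Proposition \ref{prop:power}]
Take $x_0=0$, so that $c_x(0,y)=-p|y|^{p-2}y$. As $p\to2$, the maps $(|y|^{p-2}y-y)/(p-2)$ converge to $y\log|y|$, locally in $C^1(\R^d\setminus\{0\})$. It suffices to find an affine $A$ such that $y\log|y|=A(y)$ has $4d-1$ simple nonzero solutions, with $0$ in the interior of their convex hull. Indeed these solutions persist for $p$ near $2$, and Theorem \ref{thm:structure} (ii) applies with $M=\R^d$.

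For parameters $R,\theta,\kappa>0$, define
\[
D(s):=\prod_{i=1}^d(s-R-i),\qquad P(s):=\kappa\Big(\prod_{j=1}^{d-1}(s+R+j),\ \theta,\ \theta s,\ \dots,\ \theta s^{d-2}\Big).
\]
The components of $P$, together with $D$, form a basis of the polynomials of degree at most $d$. So $sP(s)=LP(s)+D(s)b$ for a matrix $L$ and a vector $b$. Since $P$ never vanishes, the $d$ roots of $D$ are the eigenvalues of $L$. Let $A(y):=Ly+b$ and $y(s):=P(s)/D(s)$. Then $A(y(s))=s\,y(s)$. Hence distinct zeros of $\phi(s):=\log|y(s)|-s$ give distinct solutions. At such a zero, the identity $(sI_d-L)y'=-y$ shows that the Jacobian determinant is
\[
\det\big(sI_d-L+yy^t/|y|^2\big)=D(s)\big(1-y\cdot y'/|y|^2\big)=-D(s)\phi'(s).
\]

Take $\kappa=1$, choose $R$ large, and then choose $\theta$ small. For $1\le j\le d-1$, the function $\phi$ is positive at $-R-j\pm\frac12$ and negative at $-R-j$. For $1\le i\le d$, it is negative at $R+i\pm\frac12$ and tends to $+\infty$ at $R+i$. This gives $2(d-1)+1+2d=4d-1$ zeros. By Sard's theorem they are simple after a small change of $\kappa$.

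Among these zeros we may choose $s_0<R+1<s_1<\dots<R+d<s_d$. The weights $\lambda_i:=D(s_i)/\prod_{j\ne i}(s_i-s_j)$ are positive. Since $\deg P<d$, Lagrange interpolation gives $\sum_i\lambda_iy(s_i)=0$. The vectors $y(s_i)$ span $\R^d$, so $0$ lies in the interior of their convex hull.
\end{proof}

\end{document}
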